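\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\bmo}[1]{\|#1\|_{BMO}}

\begin{document}

\title{Short Proofs for Maximal Operators on BMO and VMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shaabani's theorem that the uncentered Hardy--Littlewood maximal operator $M$ preserves $VMO(\rn)$. It yields the stronger estimate $\omega(Mf,\delta)\lesssim\omega(f,3\delta)$ for the modulus of mean oscillation. We also give short proofs of his theorems on the discontinuity of $M$, on the unboundedness of the strong and directional maximal operators on $BMO$, and on slices.
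\end{abstract}

\maketitle

\section{Introduction}

For a real-valued $f\in L^1_{loc}(\rn)$ and a bounded measurable set $A$ with $|A|>0$, write
\[
f_A:=\fint_A f=\frac1{|A|}\int_A f,\qquad O(f,A):=\fint_A|f-f_A|.
\]
Cubes and rectangles will be closed and parallel to the axes, and $l(Q)$ denotes the side length of a cube $Q$. The modulus of mean oscillation and the $BMO$ seminorm are
\[
\omega(f,\delta):=\sup_{l(Q)\le\delta}O(f,Q),\qquad \bmo{f}:=\sup_{\delta>0}\omega(f,\delta).
\]
The space $BMO(\rn)$ consists of the functions with $\bmo f<\infty$. Its subspace $VMO(\rn)$, introduced by Sarason \cite{Sarason}, is singled out by the condition that $\omega(f,\delta)\to0$ as $\delta\to0$.

Bennett, DeVore and Sharpley \cite{BDS} showed that the uncentered maximal function
\[
Mf(x):=\sup_{Q\ni x}\fint_Q|f|
\]
of a $BMO$ function either is identically infinite or lies in $BMO$, with seminorm controlled by $\bmo f$. Other proofs are in \cite{Bennett,Saari}. In \cite{Shaabani}, Shaabani settled several questions left open by this result. Our purpose is to reprove all four theorems of that paper by shorter arguments. The first question is the following.

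\begin{question}
Is $M$ continuous on bounded functions with respect to the $BMO$ seminorm?
\end{question}

It is not \cite[Theorem 2.1]{Shaabani}. The proof there perturbs $f$ by a small multiple of a periodized logarithm and then estimates the two maximal functions on a suitable interval. Gibara and Kline \cite{GK} later gave a simpler one-dimensional example. In Section 2 we keep Shaabani's idea of a logarithmic perturbation, but raise it to the height $\|f\|_\infty$. The perturbed maximal function is then constant, and nothing is left to estimate.

\begin{question}
Does $Mf$ belong to $VMO(\rn)$ whenever $f$ does and $Mf\not\equiv\infty$?
\end{question}

It does \cite[Theorem 3.1]{Shaabani}, and this theorem is our main concern. It was extended in \cite{GK} to doubling metric measure spaces with annular decay, a setting that we do not treat. To bound the oscillation of $Mf$ on a cube $Q_0$, Shaabani splits the competing cubes at side length $c\,l(Q_0)$, with $c$ large. He enlarges each big cube slightly and controls the added shell by a logarithmic estimate for averages over thin sets. The outcome is
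\begin{equation}\label{old}
\omega(Mf,\delta)\lesssim c^{n/2}\omega(f,2c\delta)+\frac{\log c}{c}\bmo f,
\end{equation}
after which one lets $\delta\to0$ and then $c\to\infty$.

In Section 3 the parameter $c$, the estimate on thin sets and the iterated limit all disappear. We translate a big cube instead of enlarging it, and we compare the two averages piece by piece at the scale of $Q_0$. This gives $\omega(Mf,\delta)\lesssim\omega(f,3\delta)$ directly. The ingredients have precedents. Our treatment of small cubes is the standard one, found in \cite{Saari,Shaabani}, and the splitting goes back to \cite{BDS}. Translations underlie Kinnunen's theorem on Sobolev spaces \cite{Kinnunen}. Closest to our argument is that of Saari \cite[Theorem 3.1]{Saari}, who also compares a big cube with a translate in order to prove Poincar\'e inequalities for $Mf$. He estimates the difference by a Whitney decomposition and chaining. For the present problem a uniform subdivision suffices.

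Next let $M_s$ be the strong maximal operator, in which rectangles replace cubes, and let $M_{e_1}$ be the one-dimensional operator $M$ acting in the first variable. For $f$ on $\R^2$, let $f_y(x):=f(x,y)$.

\begin{question}
Are $M_s$ and $M_{e_1}$ bounded for the $BMO$ seminorm? Must the slices $f_y$ of a function in $BMO(\R^2)$ belong to $BMO(\R)$?
\end{question}

Both answers are negative \cite[Section 4]{Shaabani}; see \cite{DM} for an extension to moderated strong maximal operators. Shaabani characterizes the products $\varphi(x)\psi(y)$ that lie in $BMO(\R^2)$, sums many translates of one such product, and truncates. In Section 4 we retain his plan of placing singularities at different heights on different horizontal scales, but carry it out with a single logarithm bent along a Lipschitz graph. We close with a short proof of his exponential estimate for slices.

We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on $n$, and we put $\log^\pm t:=\max\{0,\pm\log t\}$. Three textbook facts are used (see \cite{GR,JN}): $\log|x|\in BMO(\rn)$; $M$ is bounded on $L^2(\rn)$; and the John--Nirenberg inequality. The last says that there are dimensional constants $a,C_0>0$ such that
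\begin{equation}\label{JN}
\fint_Q e^{a|f-f_Q|/K}\le C_0
\end{equation}
whenever $K>0$ and $O(f,Q')\le K$ for all cubes $Q'\subset Q$. In particular,
\begin{equation}\label{JN2}
\Big(\fint_Q|f-f_Q|^2\Big)^{1/2}\lesssim\omega(f,l(Q)).
\end{equation}
We also need two trivial inequalities. For every constant $c$ and every $1$-Lipschitz function $\Phi$,
\begin{equation}\label{const}
O(f,A)\le2\fint_A|f-c|,\qquad\text{and hence}\qquad O(\Phi\circ f,A)\le2\,O(f,A).
\end{equation}
If $A,B\subset S$ and $|A|=|B|>0$, then $|A|(f_A-f_B)=\int_S(\chi_A-\chi_B)(f-f_S)$, so
\begin{equation}\label{two}
|f_A-f_B|\le\frac{|S|}{|A|}\,O(f,S).
\end{equation}

\section{$M$ is discontinuous on $BMO(\rn)$}

The next statement contains \cite[Theorem 2.1]{Shaabani}, where $n=1$, $0\le f\le\chi_{[0,1]}$ and $\int f>\log2$.

\begin{theorem}\label{disc}
Let $f\in L^\infty(\rn)$ have compact support, and suppose that $t:=\|f\|_\infty>0$. There are functions $f_k$, $k\ge1$, with $f\le f_k\le t$ a.e.\ and $f_k=f$ on $\{|x|\le k\}$, such that
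\[
\bmo{f_k-f}\to0,\qquad\text{while}\qquad\bmo{Mf_k-Mf}=\bmo{Mf}>0\quad\text{for all }k.
\]
\end{theorem}

\begin{proof}
Choose $R\ge1$ such that $f$ is supported in $\{|x|\le R\}$, and set
\[
f_k:=f+tg_k,\qquad g_k(x):=\min\Big\{1,\ \frac1k\log^+\frac{|x|}{kR}\Big\}.
\]
As $g_k$ is a $1$-Lipschitz function of $\frac1k\log|x|$, \eqref{const} gives $\bmo{g_k}\lesssim1/k$. Since $g_k=0$ on $\{|x|\le kR\}$, we have $|f_k|\le t$ a.e. Moreover $f_k=t$ outside a ball, so averaging over very large cubes shows that $Mf_k\equiv t$. Thus $\bmo{Mf_k-Mf}=\bmo{Mf}$. This number is not zero, because $Mf$ is everywhere positive and tends to $0$ at infinity.
\end{proof}

If $f$ is continuous, then $f$ and the $f_k$ are bounded and uniformly continuous. This gives the following.

\begin{corollary}
$M$ is discontinuous for the $BMO$ seminorm even on $VMO(\rn)\cap L^\infty(\rn)$.
\end{corollary}

\begin{remark}
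Bare discontinuity already follows from the fact that the seminorm ignores constants: $\bmo{(f-t)-f}=0$, whereas $M(f-t)\equiv t$ if $f\ge0$. Like the example in \cite{Shaabani}, Theorem \ref{disc} shows that no normalization of constants or signs repairs this. Indeed, $f_k\ge0$ when $f\ge0$, and $f_k$ eventually equals $f$ on every bounded set.
\end{remark}

\section{$M$ preserves $VMO(\rn)$}

We prove \cite[Theorem 3.1]{Shaabani} in the following quantitative form.

\begin{theorem}\label{vmo}
Let $f\in BMO(\rn)$ with $Mf\not\equiv\infty$. Then $Mf$ is locally integrable and
\[
\omega(Mf,\delta)\lesssim\omega(f,3\delta)\qquad\text{for all }\delta>0.
\]
In particular $Mf\in BMO(\rn)$, and $Mf\in VMO(\rn)$ if $f\in VMO(\rn)$.
\end{theorem}

The point is that the effect of a short translation on an average is governed by the oscillation at the scale of the translation, however large the cube may be.

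\begin{lemma}\label{shift}
If $l(Q)\ge\delta$ and $h\in[-\delta,\delta]^n$, then $|f_Q-f_{Q+h}|\le2^n\omega(f,3\delta)$.
\end{lemma}

\begin{proof}
Cut $Q$ into congruent cubes $P$ of side $s=l(Q)/\lfloor l(Q)/\delta\rfloor\in[\delta,2\delta)$. Each $P$ lies, together with $P+h$, in a cube of side $s+\delta\le\min\{2s,3\delta\}$. Hence $|f_P-f_{P+h}|\le2^n\omega(f,3\delta)$ by \eqref{two}. Finally, $f_Q-f_{Q+h}$ is the arithmetic mean of the numbers $f_P-f_{P+h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vmo}]
By \eqref{const} we may replace $f$ with $|f|$, so assume that $f\ge0$. Fix a cube $Q_0$ of side $\delta$, let $Q^*$ be the concentric cube of side $3\delta$, and put $u:=(f-f_{Q^*})\chi_{Q^*}$.

Take $x,y\in Q_0$ and a cube $Q\ni x$. If $l(Q)\le\delta$, then $Q\subset Q^*$, and
\[
f_Q=f_{Q^*}+u_Q\le Mf(y)+Mu(x).
\]
If $l(Q)>\delta$, apply Lemma \ref{shift} with $h=y-x$. Since $y\in Q+h$,
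\[
f_Q\le f_{Q+h}+2^n\omega(f,3\delta)\le Mf(y)+2^n\omega(f,3\delta).
\]
Taking the supremum over $Q$, and then the infimum over $y$, we find that
\[
Mf(x)\le\inf_{Q_0}Mf+Mu(x)+2^n\omega(f,3\delta),\qquad x\in Q_0.
\]
By the Cauchy--Schwarz inequality, the $L^2$ bound for $M$ and \eqref{JN2},
\[
\fint_{Q_0}Mu\le\frac{\|Mu\|_2}{|Q_0|^{1/2}}\lesssim\frac{\|u\|_2}{|Q^*|^{1/2}}\lesssim\omega(f,3\delta).
\]
Therefore, for a dimensional constant $C$,
\begin{equation}\label{blo}
\fint_{Q_0}Mf\le\inf_{Q_0}Mf+C\omega(f,3\delta).
\end{equation}
Every bounded set lies in a cube that contains a point where $Mf$ is finite, so \eqref{blo} shows that $Mf$ is locally integrable. Now \eqref{const}, with $c=\inf_{Q_0}Mf$, gives $O(Mf,Q_0)\le2C\omega(f,3l(Q_0))$ for every cube $Q_0$. Since $\omega(f,\cdot)$ is nondecreasing, the theorem follows.
\end{proof}

\begin{remark}
Unlike \eqref{old}, Theorem \ref{vmo} involves only the scales below $3\delta$, so $Mf$ inherits the rate at which the oscillation of $f$ vanishes. The theorem of \cite{BDS} was not used. It is contained in \eqref{blo}, and so is Bennett's refinement \cite{Bennett} that $Mf$ has bounded lower oscillation.
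\end{remark}

\section{Strong and directional maximal operators, and slices}

We work in the plane. Adding dummy variables changes neither the seminorms nor the maximal functions, so the next theorem carries over to every $n\ge2$. It contains \cite[Theorem 4.6]{Shaabani}.

\begin{theorem}\label{strong}
There are continuous functions $G_N$ on $\R^2$, $N\ge1$, with $0\le G_N\le N$ and $\bmo{G_N}\lesssim1$, such that
\[
\bmo{M_{e_1}G_N}\ge\frac{N-4}{32},\qquad\bmo{M_sG_N}\ge\frac{N-4}{32}.
\]
\end{theorem}

We use a special case of the well-known invariance of $BMO$ under bi-Lipschitz changes of variables (compare \cite{Reimann}), and include its proof.

\begin{lemma}\label{shear}
Let $\varphi\in BMO(\R)$ and let $\gamma:\R\to\R$ be $1$-Lipschitz. Then $F(x,y):=\varphi(y-\gamma(x))$ satisfies $\|F\|_{BMO(\R^2)}\le4\|\varphi\|_{BMO(\R)}$.
\end{lemma}

\begin{proof}
Let $I\times J$ be a square. As $x$ ranges over $I$, the intervals $J-\gamma(x)$ stay inside one interval $K$ of length $2|J|$. Thus $\fint_J|F(x,y)-\varphi_K|\,dy\le2\,O(\varphi,K)$ for each $x\in I$. Average over $I$ and apply \eqref{const}.
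\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Define
\[
G_N(x,y):=\varphi_N\big(y-e^{-N}\log^+|x|\big),\qquad\varphi_N(s):=\min\{N,\log^-|s|\},
\]
with $\varphi_N(0)=N$. By \eqref{const} and Lemma \ref{shear}, $\bmo{G_N}\lesssim1$. Since $G_N$ is continuous, thin rectangles show that $M_{e_1}G_N\le M_sG_N$ everywhere. We compare these two functions on the unit squares $A=[0,1]^2$ and $B=[0,1]\times[-3,-2]$.

(i) \emph{Both are at least $N/2$ on $A$.} Given $(x,y)\in A$, let $X=\exp(e^Ny)\ge1$. For $t\in[X,eX]$ we have $|y-e^{-N}\log t|\le e^{-N}$, so $G_N(t,y)=N$. The interval $[0,eX]$ contains $x$, and the average of $G_N(\cdot,y)$ over it is at least $(1-e^{-1})N\ge N/2$.

(ii) \emph{Both are at most $2$ on $B$.} The function $G_N$ vanishes for $y\le-1$. So if a rectangle $I\times J$ meets $B$ and $G_N$ is not identically zero on it, then $|J|\ge1$. The integral of $G_N$ along any vertical line is at most $\int_\R\log^-|s|\,ds=2$. Hence the average over $I\times J$ is at most $2$.

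The square $S=[0,4]\times[-3,1]$ contains $A$ and $B$ and has area $16$. By \eqref{two}, each of the two maximal functions has mean oscillation at least $(N/2-2)/16$ on $S$.
\end{proof}

Lemma \ref{shear} also produces a function in $BMO(\R^2)$ that has no horizontal slice in $BMO(\R)$.

\medskip
\noindent\textbf{Example.} List the rationals as $r_1,r_2,\dots$. If $a_1<a_2<\cdots$ increase fast enough, there is a piecewise affine $1$-Lipschitz function $\gamma$ equal to $r_m$ on $[a_m,a_m+1]$ and to $r_m+2$ on $[a_m+3,a_m+4]$, for every $m$. Let $h(x,y)=\log^-|y-\gamma(x)|$, with $h=0$ on the graph of $\gamma$. Then $h\in BMO(\R^2)$. If $0<|y-r_m|<1$, the slice $h_y$ equals $-\log|y-r_m|$ on the first interval and $0$ on the second. By \eqref{two},
\[
O\big(h_y,[a_m,a_m+4]\big)\ge-\tfrac14\log|y-r_m|.
\]
For each $y\in\R$, the right side is unbounded over these $m$.
\medskip

It remains to prove the positive result on slices, \cite[Theorem 4.8]{Shaabani}.

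\begin{theorem}
There are absolute constants $\lambda,c>0$ with the following property. If $f\in BMO(\R^2)$ and $\bmo f\le1$, and if $J$ and $I_k$, $k\ge1$, are intervals with $|J|=1$ and $|I_k|=2^k$, then
\[
\int_J\exp\Big(\lambda\sup_{k\ge1}\frac{O(f_y,I_k)}{k}\Big)dy\le c.
\]
\end{theorem}

\begin{proof}
Let $a,C_0$ be as in \eqref{JN}, and choose a square $Q_k=I_k\times J_k$ with $J\subset J_k$. By \eqref{const} and Jensen's inequality, for almost every $y$,
\[
v_k(y):=e^{\frac a2O(f_y,I_k)}\le\fint_{I_k}e^{a|f(x,y)-f_{Q_k}|}\,dx.
\]
Thus $\int_Jv_k\le2^kC_0$ by \eqref{JN}. Every $s\ge0$ satisfies $s\le4+4^{1-k}s^k$, as one sees by considering $s\le4$ and $s>4$. Taking $s=v_k^{1/k}$, we get
\[
\int_J\sup_{k\ge1}v_k^{1/k}\le4+\sum_{k\ge1}4^{1-k}\int_Jv_k\le4+4C_0.
\]
This is the assertion, with $\lambda=a/2$ and $c=4+4C_0$.
\end{proof}

\end{document}
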